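# A SHORT PROOF OF OPDAM'S FORMULA FOR THE TRACE OF THE IWAHORI-HECKE ALGEBRA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Opdam showed that the values of the canonical trace of the Iwahori-Hecke algebra on the Bernstein elements $\theta_x$ have generating function $1/(q(w_0)c(t)c(t^{-1}))$. We prove this, for all root data and root labels, from the Bernstein relation and the centrality of the trace. A computation in rank one shows that the quotient of the two sides is invariant under the Weyl group. Being a power series in the simple roots, it is constant.

2020 *Mathematics Subject Classification.* 20C08, 22E35.

CONTENTS

1. Notations and main result
2. Formal Eisenstein series and simple reflections
3. The generating function and the disintegration formula

## 1. Notations and main result

The purpose of this note is to give an elementary proof of Opdam's formula [7, Theorem 1.14] for the trace of the Iwahori-Hecke algebra. The formula belongs to the foundations of the spectral theory in [8], and it also has combinatorial applications, for which we refer to [6].

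The original proof introduces an Eisenstein series and establishes its convergence by estimates. Using intertwining operators, it shows that this series is a multiple of a matrix element of the minimal principal series. The multiple is found by an asymptotic computation and a comparison with Macdonald's formula for the spherical function [4]. The later accounts known to me, by Flicker [1] and by Parkinson and Schapira [9], are expositions of this method.

The proof below uses no representations, spherical functions or estimates, and convergence comes out as a consequence. Two ideas are taken from [7]: the Eisenstein series, which we treat as a formal series, and the bound on its support (Lemma 2.1), which we prove again. The new step is the symmetry in Proposition 2.4. Playing Weyl group symmetry against a one-sided support, as we then do, is an old device, familiar from the proof of the Weyl-Kac formula [2, Chapter 10].

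This first section contains only standard material, for which we refer to [3] and [5]. The proof of the identity occupies Sections 2 and 3.1.

### 1.1. The root datum

Fix a reduced root datum $(X,Y,R_0,R_0^\vee,F_0)$, with pairing $(\cdot,\cdot):X\times Y\to\mathbf Z$, simple roots $F_0$ and positive roots $R_{0,+}$. It need not be irreducible or semisimple. Let $W_0$ be its Weyl group and $w_0$ the longest element. We put
$$Q_+=\mathbf Z_{\ge0}F_0,\qquad Q_-=-Q_+,\qquad X^+=\{x\in X\mid (x,\alpha^\vee)\ge0\ \ \forall\alpha\in F_0\},$$
and write $\rho^\vee$ for half the sum of the positive coroots. Recall that $w_0Q_+=Q_-$. For $\alpha\in F_0$ we have $(\alpha,\rho^\vee)=1$, and $s_\alpha$ permutes $R_{0,+}\setminus\{\alpha\}$.

### 1.2. Root labels

Let $W=W_0\ltimes X$, with translations $t_x$, length function $l$ and set of affine simple reflections $S$. Let $q:W\to\mathbf R_{>0}$ satisfy $q(ww')=q(w)q(w')$ whenever $l(ww')=l(w)+l(w')$, and assume that $q(s)>1$ for $s\in S$.

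For $\alpha\in F_0$ put $q_\alpha=q(s_\alpha)$. If $\alpha^\vee\notin2Y$, put $q'_\alpha=q_\alpha$. If $\alpha^\vee\in2Y$, then $s_\alpha$ is an end vertex of a component of type $C_m^{\rm aff}$ ($m\geq 1$) of the Coxeter graph of $S$, and $q'_\alpha$ denotes the value of $q$ at the other end. Both labels extend to $W_0$-invariant functions on $R_0$, and $q(w_0)=\prod_{\alpha\in R_{0,+}}q_\alpha$. We define
$$a_\alpha=(q_\alpha q'_\alpha)^{1/2},\qquad b_\alpha=(q_\alpha/q'_\alpha)^{1/2},\qquad \delta(x)=\prod_{\alpha\in R_{0,+}}a_\alpha^{(x,\alpha^\vee)}.$$
In the notation of [7] one has $a_\alpha=q_{\alpha^\vee/2}^{1/2}q_{\alpha^\vee}$ and $b_\alpha=q_{\alpha^\vee/2}^{1/2}$, and $\delta$ is the Haar modulus.

### 1.3. The Iwahori-Hecke algebra

The complex algebra $\mathcal H$ has a basis $T_w$ ($w\in W$) and relations
$$T_wT_{w'}=T_{ww'}\quad\text{if } l(ww')=l(w)+l(w'),\qquad (T_s+1)(T_s-q(s))=0\quad(s\in S).$$
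Its canonical trace is the linear functional with $\tau(T_e)=1$ and $\tau(T_w)=0$ for $w\ne e$. It is central: $\tau(hh')=\tau(h'h)$. We denote by $\mathcal H_0$ the subalgebra spanned by the $T_w$ with $w\in W_0$.

### 1.4. The Bernstein-Zelevinski basis

The rule $\theta_x=\delta(x)^{-1/2}T_{t_x}$ for $x\in X^+$ extends uniquely to a homomorphism $x\mapsto\theta_x$ from $X$ to the units of $\mathcal H$. Let $\mathcal A$ be the span of the $\theta_x$. The one structure theorem that we quote is due to Bernstein, Zelevinski and Lusztig; see [3, §3], and [5, §4.2] for independent labels.

**Theorem 1.1.** *The elements $T_w\theta_x$ ($w\in W_0$, $x\in X$) form a basis of $\mathcal H$. For $\alpha\in F_0$, $s=s_\alpha$ and $x\in X$,*
$$\theta_xT_s-T_s\theta_{s(x)}=\frac{(q_\alpha-1)+(a_\alpha-b_\alpha)\theta_{-\alpha}}{1-\theta_{-2\alpha}}\,\bigl(\theta_x-\theta_{s(x)}\bigr).\tag{1.1}$$

The right hand side lies in $\mathcal A$. Indeed, either $(x,\alpha^\vee)$ is even, or $b_\alpha=1$ and the fraction reduces to $(q_\alpha-1)/(1-\theta_{-\alpha})$.

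Let $T=\mathrm{Hom}(X,\mathbf C^\times)$. From now on we identify $\mathcal A$ with the ring of Laurent polynomials on $T$, so that $\theta_x$ is the monomial $t(x)$.

### 1.5. The main result

Macdonald's $c$-function is $c=\prod_{\alpha\in R_{0,+}}c_\alpha$, where for $\alpha\in R_0$
$$c_\alpha(t)=\frac{(1-a_\alpha^{-1}t(-\alpha))(1+b_\alpha^{-1}t(-\alpha))}{1-t(-2\alpha)}.$$
Let $\alpha$ be positive and write $z=t(\alpha)$. Since $q_\alpha=a_\alpha b_\alpha$, we have
$$q_\alpha c_\alpha=\frac{(1-a_\alpha z)(1+b_\alpha z)}{1-z^2},\qquad c_{-\alpha}=\frac{(1-a_\alpha^{-1}z)(1+b_\alpha^{-1}z)}{1-z^2}.\tag{1.2}$$
We always expand $c_\alpha$ and $c_{-\alpha}$ in powers of this $z$. Thus
$$M_\alpha:=q_\alpha c_\alpha c_{-\alpha}$$
is a power series in $t(\alpha)$ with constant term $1$, and
$$M:=\prod_{\alpha\in R_{0,+}}M_\alpha=q(w_0)c(t)c(t^{-1}).$$
Finally, the domain written $\{\mathrm{Re}(t)<\delta^{-1/2}\}$ in [7] is
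$$U=\{t\in T\mid |t(\alpha)|<\delta(\alpha)^{-1/2}\ \ \forall\alpha\in R_{0,+}\}.$$

**Theorem 1.2** (Opdam). *As formal series,*
$$\sum_{x\in X}\tau(\theta_x)t(-x)=\frac1{q(w_0)c(t)c(t^{-1})},$$
*where the right hand side is expanded as a power series in the $t(\alpha)$, $\alpha\in F_0$. The series converges absolutely on $U$.*

**Example 1.3.** *Let $R_0=\{\pm\alpha\}$, $X=\mathbf Z\alpha$ and $S=\{s_0,s_\alpha\}$. Then $\theta_{-\alpha}=a_\alpha T_{s_\alpha}^{-1}T_{s_0}^{-1}$, so*
$$\tau(\theta_{-\alpha})=(q_\alpha-1)(q'_\alpha-1)/a_\alpha=a_\alpha+a_\alpha^{-1}-b_\alpha-b_\alpha^{-1}.$$
*By (1.2) this is the coefficient of $z$ in $M_\alpha^{-1}$.*

## 2. Formal Eisenstein series and simple reflections

### 2.1. The support of the trace

The following lemma, and the idea of moving $x$ towards the dominant chamber by means of (1.1), are due to Opdam [7, Lemma 3.1(1)].

**Lemma 2.1.** *If $x\notin Q_-$, then $\tau(h\theta_x)=0$ for all $h\in\mathcal H_0$.*

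*Proof.* Suppose that some $x$ is a counterexample. Fix a $W_0$-invariant Euclidean norm on $X\otimes\mathbf R$. Among the finitely many counterexamples of least norm, choose $x$ with $(x,\rho^\vee)$ maximal.

If $x$ were dominant, then $h\theta_x$ would be a combination of the $T_{wt_x}$ with $w\in W_0$. These have trace $0$, since $x\neq0$. So $m=-(x,\alpha^\vee)>0$ for some $\alpha\in F_0$.

Put $s=s_\alpha$ and $z=\theta_\alpha$. Then $s(x)=x+m\alpha$, and the right hand side of (1.1) is $\theta_x$ times
$$\frac{\bigl((q_\alpha-1)z^2+(a_\alpha-b_\alpha)z\bigr)(1-z^m)}{z^2-1}.$$
This is a polynomial in $z$ of degree at most $m$, without constant term. Hence
$$\theta_xT_s\in\sum_{j=1}^m\mathcal H_0\,\theta_{x+j\alpha}.$$
The points $x+j\alpha$ lie outside $Q_-$, because $x$ does. They lie on the segment from $x$ to $s(x)$, so their norm is at most that of $x$, and their pairing with $\rho^\vee$ is larger. Therefore they are not counterexamples, and $\tau(T_sh\theta_x)=\tau(h\theta_xT_s)=0$ for all $h\in\mathcal H_0$. As $T_s$ is invertible in $\mathcal H_0$, this contradicts the choice of $x$. □

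### 2.2. The formal Eisenstein series

Let $\mathcal L$ be the commutative ring of formal sums $f=\sum_{x\in X}f_x\,t(x)$ supported in a finite union of translates of $Q_+$. It contains $\mathcal A$, and also the ring $\mathbf C[[Q_+]]$ of power series in the $t(\alpha)$, $\alpha\in F_0$. We write $\mathrm{CT}(f)=f_0$. We call $f$ *invariant* under $w\in W_0$ if $f_{w(x)}=f_x$ for all $x\in X$.

Monomials, and power series with nonzero constant term, are units of $\mathcal L$. In particular $1-t(2\alpha)$ is a unit for $\alpha\in R_{0,+}$. Consequently, if $f\in\mathcal A$ and the rational function $c_{\pm\alpha}f$ belongs to $\mathcal A$, then it equals the product of $c_{\pm\alpha}$ and $f$ computed in $\mathcal L$.

**Definition 2.2.** *For $h\in\mathcal H$ put*
$$\mathcal E(h)=\sum_{x\in X}\tau(h\theta_x)\,t(-x).$$
*We write $G=\mathcal E(T_e)$ for the generating function in Theorem 1.2.*

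**Lemma 2.3.** *For $h\in\mathcal H$ and $f\in\mathcal A$ we have:*

1. $\mathrm{CT}(\mathcal E(h))=\tau(h)$.
2. $\mathcal E(fh)=\mathcal E(hf)=f\,\mathcal E(h)$.
3. $\mathcal E(\mathcal H_0)\subset\mathbf C[[Q_+]]$ *and* $\mathcal E(\mathcal H)\subset\mathcal L$.

*Proof.* (1) is clear. For (2), note that $\tau(\theta_yh\theta_x)=\tau(h\theta_y\theta_x)=\tau(h\theta_{x+y})$, and shift the summation by $y$. The first half of (3) is Lemma 2.1. The second half follows from (2), since $\mathcal H=\mathcal H_0\mathcal A$. □

### 2.3. The symmetry under a simple reflection

**Proposition 2.4.** *For $\alpha\in F_0$, the power series $M_\alpha G$ is invariant under $s=s_\alpha$.*

*Proof.* Put $C^+=T_s+1$ and $C^-=q_\alpha-T_s$, so that $C^+C^-=C^-C^+=0$. For $x\in X$ put $u_x=\theta_x-\theta_{s(x)}$. One checks from (1.2) that the fraction in (1.1) is equal both to $q_\alpha c_\alpha-1$ and to $q_\alpha-q_\alpha c_{-\alpha}$. So (1.1) can be written in two ways, of which the first is in [3, §3]:
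$$\theta_xC^+-C^+\theta_{s(x)}=q_\alpha c_\alpha u_x,\tag{2.1}$$
$$\theta_xC^--C^-\theta_{s(x)}=q_\alpha c_{-\alpha}u_x.\tag{2.2}$$
Both right hand sides belong to $\mathcal A$.

Apply $\mathcal E$ to (2.1). By Lemma 2.3(2) we get $u_x\,\mathcal E(C^+)=q_\alpha c_\alpha u_x\,G$. For $x=\alpha$, the element $u_x=-t(-\alpha)(1-t(2\alpha))$ is a unit of $\mathcal L$. Hence
$$\mathcal E(C^+)=q_\alpha c_\alpha G.\tag{2.3}$$

Next multiply (2.2) on the left by $C^+$ and apply $\tau$. The left hand side becomes $\tau(C^+\theta_xC^-)=\tau(C^-C^+\theta_x)=0$. By Lemma 2.3 and (2.3) we obtain
$$0=\tau\bigl(C^+\cdot(c_{-\alpha}u_x)\bigr)=\mathrm{CT}\bigl(c_{-\alpha}u_x\,\mathcal E(C^+)\bigr)=\mathrm{CT}\bigl((t(x)-t(s(x)))\,M_\alpha G\bigr).$$
Thus $t(-x)$ and $t(-s(x))$ have the same coefficient in $M_\alpha G$, for every $x\in X$. □

## 3. The generating function and the disintegration formula

### 3.1. Proof of the main theorem

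We have to show that $MG=1$ in $\mathbf C[[Q_+]]$. Let $\alpha\in F_0$ and $s=s_\alpha$, and write
$$MG=(M_\alpha G)\cdot\prod_{\beta\in R_{0,+}\setminus\{\alpha\}}M_\beta .$$
The first factor is $s$-invariant by Proposition 2.4. So is the second, because $s$ permutes $R_{0,+}\setminus\{\alpha\}$ and the coefficients of $M_\beta$, as a series in $t(\beta)$, depend only on the orbit $W_0\beta$. A product of $s$-invariant elements $f,g\in\mathbf C[[Q_+]]$ is again $s$-invariant, since
$$(fg)_{s(x)}=\sum_{y\in X}f_{s(y)}\,g_{s(x-y)}=\sum_{y\in X}f_y\,g_{x-y}=(fg)_x,$$
where the sums are finite.

So $MG$ is invariant under every simple reflection, and hence under $w_0$. Its support therefore lies in $Q_+\cap w_0Q_+=\{0\}$. Its constant term is $\tau(T_e)=1$. This proves the identity in Theorem 1.2.

### 3.2. Convergence

We first show that
$$\delta(\beta)\ge a_\beta^2>1\qquad(\beta\in R_{0,+}).\tag{3.1}$$
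If $\beta$ is simple, then $s_\beta$ permutes the other positive roots $\gamma$, preserving $a_\gamma$ and changing the sign of $(\beta,\gamma^\vee)$. Their contributions to $\delta(\beta)$ cancel, and $\delta(\beta)=a_\beta^2$. If $\beta$ is not simple, choose $\alpha\in F_0$ with $k=(\beta,\alpha^\vee)>0$. Then $\beta'=s_\alpha(\beta)=\beta-k\alpha$ is a positive root of smaller height, and by induction $\delta(\beta)=\delta(\beta')\delta(\alpha)^k\ge a_{\beta'}^2=a_\beta^2$.

By (1.2), the poles of $M_\beta^{-1}$ as a function of $t(\beta)$ are among $a_\beta^{\pm1}$ and $-b_\beta^{\pm1}$. All these have modulus at least $a_\beta^{-1}$, since $q_\beta,q'_\beta>1$. By (3.1), each series $M_\beta^{-1}$ converges absolutely on $U$, and so does their product $G$. The proof of Theorem 1.2 is complete. □

### 3.3. A disintegration of the trace

In [7], Theorem 1.2 is deduced from a formula for the Eisenstein series on all of $\mathcal H$. We close by showing that this formula can in turn be recovered from Theorem 1.2. Let $T_c=\mathrm{Hom}(X,S^1)$, and let $dt$ be the translate to a coset $t_0T_c$ of the normalized Haar measure of $T_c$.

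**Theorem 3.1** (Opdam). *Let $t\in U$. There is a unique linear functional $\psi_t$ on $\mathcal H$ with $\psi_t(T_e)=1$ and*
$$\psi_t(\theta_xh)=\psi_t(h\theta_x)=t(x)\psi_t(h)\qquad(x\in X,\ h\in\mathcal H).\tag{3.2}$$
*For every $h\in\mathcal H$, the series $\mathcal E(h)$ converges absolutely at $t$, with sum*
$$\mathcal E_t(h)=\frac{\psi_t(h)}{q(w_0)c(t)c(t^{-1})}.$$
*For every $t_0\in U$,*
$$\tau(h)=\int_{t_0T_c}\psi_t(h)\,\frac{dt}{q(w_0)c(t)c(t^{-1})}.$$

*Proof.* Let $y$ be the sum of the positive roots, and let $w\in W_0$, $w\ne e$. Then $\kappa=y-w^{-1}(y)$ is a nonzero element of $Q_+$. Applying (1.1) along a reduced word for $w$, we find $f_{v,w}\in\mathcal A$ with
$$\theta_yT_w-T_w\theta_{w^{-1}(y)}=\sum_{v\in W_0,\ l(v)<l(w)}T_vf_{v,w}.$$
By Lemma 2.3(2) this gives
$$-t(w^{-1}(y))\,\bigl(1-t(\kappa)\bigr)\,\mathcal E(T_w)=\sum_{l(v)<l(w)}f_{v,w}\,\mathcal E(T_v).\tag{3.3}$$
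On $U$ we have $|t(\kappa)|<1$ by (3.1), so the geometric series $(1-t(\kappa))^{-1}$ converges absolutely. Starting from $\mathcal E(T_e)=G$, induction on $l(w)$ shows that every $\mathcal E(T_w)$ converges absolutely on $U$. As $\mathcal H=\mathcal H_0\mathcal A$, the same holds for every $\mathcal E(h)$.

Any functional satisfying (3.2) obeys the recursion (3.3), evaluated at $t$, and is therefore determined by its value at $T_e$. The functional $\mathcal E_t$ satisfies (3.2). Its value at $T_e$ is $G(t)=M(t)^{-1}$, which is nonzero by (1.2) and (3.1). Hence $\psi_t$ exists, is unique, and equals $M(t)\mathcal E_t$.

Finally, $\mathcal E(h)$ converges uniformly on $t_0T_c$. Integrating term by term gives its constant term, which is $\tau(h)$. □

**Remark 3.2.** *By (3.2), $\psi_t$ is a matrix element of the minimal principal series $\mathcal H\otimes_{\mathcal A}\mathbf C_t$. The normalized matrix element $E_t/(q(w_0)\Delta(t))$ of [7] satisfies (3.2) and takes the value $1$ at $T_e$ (see [7, Propositions 2.23 and 2.24]), so it equals $\psi_t$. Thus Theorem 3.1 recovers Corollary 3.2, formula (3.9) and Theorem 3.7 of [7].*
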